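\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{examples}{Examples}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbf{S}^3}
\newcommand{\NK}{\mathbf{S}^3\times\mathbf{S}^3}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Classification of Hopf hypersurfaces of $\NK$]
{The classification of Hopf hypersurfaces of the homogeneous nearly K\"ahler $\NK$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Hopf hypersurfaces of the homogeneous NK (nearly K\"ahler) manifold $\NK$, with no assumption on their principal curvatures or on the almost product structure $P$. First, we prove that $P$ preserves the holomorphic distribution of every Hopf hypersurface, which in particular answers a question of Hu and Yao. Then we deduce that, locally and up to isometries, the Hopf hypersurfaces are exactly the products $\Sp\times\Sigma$, where $\Sigma$ is an arbitrary surface in $\Sp$.
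\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected smooth real hypersurface of an almost Hermitian manifold $(\bar M,g,J)$, with local unit normal $\xi$ and shape operator $A$. Its \emph{structure vector field} is $U=-J\xi$, and the orthogonal complement $\{U\}^\perp$ of $U$ in $TM$ is its \emph{holomorphic distribution}. One calls $M$ a \emph{Hopf hypersurface} when the integral curves of $U$ are geodesics of $M$. If $\bar M$ is nearly K\"ahler (NK), this means that $AU=\alpha U$ for a function $\alpha$ \cite[Proposition 1]{BBW}.

Butruille \cite{But} showed that there are four simply connected homogeneous strict NK six-manifolds: $\mathbf S^6$, $\NK$, $\mathbf{CP}^3$ and the flag manifold of $\mathbb C^3$. The Hopf hypersurfaces of $\mathbf S^6$ were classified by Berndt--Bolton--Woodward \cite{BBW}, and those of $\mathbf{CP}^3$ by Liefsoens \cite{L}.

For $\NK$, the known classifications depend on extra conditions, most often involving the almost product structure $P$ of Bolton--Dillen--Dioos--Vrancken \cite{BDDV}. After the first examples had appeared in \cite{HYZ}, Hu and Yao \cite{HY} ruled out Hopf hypersurfaces with two distinct principal curvatures and classified those with three under the hypothesis $P\{U\}^\perp=\{U\}^\perp$. They left open whether that hypothesis can fail \cite[Remark 1.3]{HY}. Yao and Hu \cite{YH} continued the study under the same hypothesis, and the hypersurfaces satisfying it were shown to be Hopf and described by Djori\'c \cite{D} and Yao--Zhang--Hu \cite{YZH}. At the opposite extreme, Djori\'c--Djori\'c--Moruz \cite{DDM} proved that a hypersurface with $P\xi\in\{U\}^\perp$ everywhere is not Hopf.

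Our aim is to classify the Hopf hypersurfaces of $\NK$ without any extra condition. The main step is to exclude all the intermediate positions of $P\xi$.

\begin{theorem}\label{thm:1}
Every Hopf hypersurface of the homogeneous NK $\NK$ satisfies $P\{U\}^\perp=\{U\}^\perp$.
\end{theorem}

To state the classification, regard $\Sp$ as the group of unit quaternions. We use the following isometries of the NK $\NK$ (see \cite{MV}), where $a,b,c\in\Sp$:
$$
\mathcal F_1(p,q)=(q,p),\qquad \mathcal F_2(p,q)=(\bar p,q\bar p),\qquad \mathcal F_{abc}(p,q)=(ap\bar c,bq\bar c).
$$

\begin{theorem}\label{thm:2}
A connected hypersurface $M$ of the homogeneous NK $\NK$ is Hopf if and only if it is locally an open part of
$$
M_1^\Sigma=\Sp\times\Sigma,\qquad M_2^\Sigma=\mathcal F_1(\Sp\times\Sigma)\qquad\text{or}\qquad M_3^\Sigma=\mathcal F_2(\Sp\times\Sigma)
$$
for a surface $\Sigma$ of the unit sphere $\Sp$. In that case $AU=0$, and the other four principal curvatures of $M$ are
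\begin{equation}\label{eq:pc}
\tfrac12\Big(\kappa_1\pm\sqrt{\kappa_1^2+\tfrac13}\,\Big),\qquad \tfrac12\Big(\kappa_2\pm\sqrt{\kappa_2^2+\tfrac13}\,\Big),
\end{equation}
where $\kappa_1,\kappa_2$ are the principal curvatures of $\Sigma$. If moreover $M$ is compact and embedded, then $M=M_j^\Sigma$ for some $j$ and some compact embedded surface $\Sigma$.
\end{theorem}

The following consequence contains both main theorems of \cite{HY}, with the hypothesis on $P$ removed.

\begin{corollary}\label{cor:1}
Let $M$ be a connected Hopf hypersurface of the homogeneous NK $\NK$.
\begin{enumerate}
\item At each point, $M$ has either three or five distinct principal curvatures.
\item It has three everywhere if and only if, up to some $\mathcal F_{abc}$, it is locally an open part of some $M_j^\Sigma$ with $\Sigma=\{q\in\Sp:\re q=\sqrt{1-r^2}\}$, $0<r\le1$.
\item Its principal curvatures are constant if and only if it is locally an open part of some $M_j^\Sigma$ with $\Sigma$ a round sphere or a product of two circles.
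\end{enumerate}
\end{corollary}

\begin{remark}
The new ingredient is Theorem \ref{thm:1}. Once it is known, the classification reduces to the class studied in \cite{D,YZH}. We include short proofs for that class, and for the result of \cite{DDM}, so that the paper is self-contained.
\end{remark}

\begin{remark}
Theorem \ref{thm:1} is local, but its proof uses a long-time argument. Along an integral curve of $U$, the shape operator solves an analytic ordinary differential equation. We show that the solution extends to a bounded one on all of $\mathbb R$, whether or not $M$ is complete. This produces a point where $U\alpha=0$ and $\alpha\ne0$, and there the integrability conditions can be solved by hand. As in the treatment of $\mathbf{CP}^3$ in \cite{L}, these conditions come from the Codazzi equation for $d\alpha$, and the case of a constant angle is excluded separately.
\end{remark}

\section{Preliminaries}

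\subsection{The homogeneous NK structure on $\NK$}

Identify $\im\mathbb H$ with $\mathbb R^3$, and write $(v,w)$ for the tangent vector $(pv,qw)$ at $(p,q)$, where $v,w\in\mathbb R^3$. The structure tensors of \cite{BDDV} are
\begin{equation}\label{eq:JPg}
\begin{gathered}
J(v,w)=\tfrac1{\sqrt3}(2w-v,\,w-2v),\qquad P(v,w)=(w,v),\\
g\big((v,w),(v,w)\big)=\tfrac43\big(|v|^2+|w|^2-v\cdot w\big).
\end{gathered}
\end{equation}
We extend the dot and cross products complex bilinearly to $\mathbb C^3=\mathbb R^3\otimes\mathbb C$. For vector-valued $1$-forms we put $(\gamma\times\gamma')(X,Y)=\gamma(X)\times\gamma'(Y)-\gamma(Y)\times\gamma'(X)$.

As in \cite{MV}, consider the submersion
$$
\Pi:\Sp\times\Sp\times\Sp\to\NK,\qquad \Pi(u_1,u_2,u_3)=(u_1\bar u_3,u_2\bar u_3).
$$
The $\mathbb R^3$-valued forms $\gamma_j=2\bar u_j\,du_j$ satisfy $d\gamma_j=-\frac12\gamma_j\times\gamma_j$. Let $\epsilon=e^{2\pi i/3}$, $\varphi=\frac13\sum\gamma_j$ and $\omega=\frac13\sum\bar\epsilon^{\,j}\gamma_j$. Then $\gamma_j=\varphi+\epsilon^j\omega+\bar\epsilon^{\,j}\bar\omega$, and so
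\begin{equation}\label{eq:MC}
d\omega=-\varphi\times\omega-\tfrac12\bar\omega\times\bar\omega,\qquad
d\varphi=-\tfrac12\varphi\times\varphi-\omega\times\bar\omega .
\end{equation}
On a vector projecting to $(v,w)$, the value of $\omega$ is $\frac23(\bar\epsilon v'+\epsilon w')$, where $v'=\bar u_3vu_3$ and $w'=\bar u_3wu_3$. Thus each point of a fibre of $\Pi$ gives an identification $\omega$ of the tangent space of $\NK$ with $\mathbb C^3$. Moving in the fibre composes $\omega$ with an arbitrary element of $SO(3)$. By \eqref{eq:JPg},
$$
\omega\circ J=i\omega,\qquad \omega\circ P=\bar\omega,\qquad g=3|\omega|^2 .
$$

Rescaling the metric does not affect the Hopf condition. \emph{Unless stated otherwise, we use the metric $g_0=g/3=|\omega|^2$ from now on.} Put $D=d+\varphi\times{}$. The Levi-Civita connection is given, in any local section of $\Pi$, by
\begin{equation}\label{eq:LC}
\omega(\tilde\nabla_XY)=D_X(\omega(Y))+\tfrac12\,\overline{\omega(X)\times\omega(Y)} .
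\end{equation}
Indeed, this connection is metric, and it is torsion-free by \eqref{eq:MC}.

\subsection{Adapted frames along a hypersurface}\label{sect:frames}

Let $M$ be a hypersurface with unit normal $\xi$, and let $U=-J\xi$ and $\eta=g_0(\cdot,U)$. The continuous function
$$
\rho=|\omega(\xi)\cdot\omega(\xi)|:M\to[0,1]
$$
is the length of the projection of $P\xi$ onto $\operatorname{Span}\{\xi,U\}$. Hence $P\{U\}^\perp=\{U\}^\perp$ exactly where $\rho=1$.

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. For real functions $\theta,t$ put
$$
f_0=e^{i\theta}(\cos t\,e_1+i\sin t\,e_2),\quad f_1=e^{i\theta}(i\sin t\,e_1+\cos t\,e_2),\quad f_2=e^{i\theta}e_3 .
$$
An \emph{adapted frame} is a local lift of $M$ through $\Pi$, together with smooth functions $\theta,t$, such that $\omega(\xi)=-f_0$. Adapted frames exist locally on any open set where $0<\rho<1$, or $\rho\equiv0$, or $\rho\equiv1$. To see this, write $\omega(\xi)\cdot\omega(\xi)=\rho e^{2i\theta}$, taking $\theta=0$ if $\rho\equiv0$. The real and imaginary parts of $-e^{-i\theta}\omega(\xi)$ are then orthogonal, of lengths $\cos t$ and $\sin t$ with $t=\frac12\arccos\rho$, and we rotate them into the directions $e_1,e_2$.

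We allow $0\le t\le\pi/2$. A quarter turn about $e_3$ then gives another adapted frame, with
\begin{equation}\label{eq:turn}
(\theta,t)\quad\text{replaced by}\quad(\theta+\tfrac\pi2,\ \tfrac\pi2-t).
\end{equation}
Throughout we write
$$
C=\cos2t,\qquad S=\sin2t,\qquad E=e^{3i\theta}=c+is .
$$
Thus $\rho=|C|$, and $(f_0,f_1,f_2)$ is a unitary basis with determinant $E$.

On $M$ write $\omega=\sum\omega^af_a$ and $Df_b=\sum\psi^a_bf_a$. Then $\omega^0=i\eta$, the matrix $(\psi^a_b)$ is skew-Hermitian, and
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi^0_0=i(d\theta-S\varphi_3),\qquad \psi^1_1=i(d\theta+S\varphi_3),\qquad \psi^2_2=i\,d\theta,\\
\beta^1:=\psi^1_0=C\varphi_3+i\,dt,\qquad \beta^2:=\psi^2_0=-\cos t\,\varphi_2+i\sin t\,\varphi_1,\\
\psi^2_1=\cos t\,\varphi_1-i\sin t\,\varphi_2 .
\end{gathered}
\end{equation}
The curvature of $D$ is the cross product with $-\omega\times\bar\omega$. Expanding the double cross product, we rewrite \eqref{eq:MC}, with indices modulo $3$, as
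\begin{equation}\label{eq:str}
\begin{aligned}
d\omega^a&=-\textstyle\sum_b\psi^a_b\wedge\omega^b-\bar E\,\bar\omega^{a+1}\wedge\bar\omega^{a+2},\\
d\psi^a_b&=-\textstyle\sum_m\psi^a_m\wedge\psi^m_b+\omega^a\wedge\bar\omega^b+\bar\chi_a\wedge\chi_b .
\end{aligned}
\end{equation}
Here $\chi_a=e^{-2i\theta}f_a\cdot\omega$, that is,
$$
\chi_0=i(C\eta+S\omega^1),\qquad \chi_1=-S\eta+C\omega^1,\qquad \chi_2=\omega^2 .
$$

By \eqref{eq:LC}, the shape operator $A=-\tilde\nabla\xi$ satisfies
\begin{equation}\label{eq:A}
\omega^0\circ A=\psi^0_0,\qquad \omega^1\circ A=\beta^1+\tfrac12\bar E\bar\omega^2,\qquad \omega^2\circ A=\beta^2-\tfrac12\bar E\bar\omega^1 .
\end{equation}
Since $A$ is symmetric, $AU=\alpha U$ holds if and only if $\psi_0^0=i\alpha\eta$, and in that case $\beta^1(U)=\beta^2(U)=0$.

\subsection{Hopf hypersurfaces of the NK $\NK$}

Suppose that $AU=\alpha U$. By \eqref{eq:A} and the symmetry of $A$, there are real functions $h_1,h_2$ and complex functions $\sigma_1,\sigma_2,\mu,\nu$ such that
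\begin{equation}\label{eq:beta}
\begin{aligned}
\beta^1&=h_1\omega^1+\sigma_1\bar\omega^1+\mu\,\omega^2+\nu\,\bar\omega^2,\\
\beta^2&=\bar\mu\,\omega^1+(\nu+\bar E)\bar\omega^1+h_2\omega^2+\sigma_2\bar\omega^2 .
\end{aligned}
\end{equation}
We also need real components. Put
$$
\omega^1=x_1+ix_2,\quad \omega^2=x_3+ix_4,\quad \beta^1=y_1+iy_2,\quad\beta^2=y_3+iy_4,
$$
and $y_j=\sum_l b_{jl}x_l$. Then \eqref{eq:beta} says that
\begin{equation}\label{eq:dict}
\begin{aligned}
b_{11}+ib_{21}&=h_1+\sigma_1,& b_{12}+ib_{22}&=i(h_1-\sigma_1),\\
b_{33}+ib_{43}&=h_2+\sigma_2,& b_{34}+ib_{44}&=i(h_2-\sigma_2),\\
b_{13}+ib_{23}&=\mu+\nu,& b_{14}+ib_{24}&=i(\mu-\nu),
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:sym}
\begin{gathered}
b_{21}=b_{12},\qquad b_{43}=b_{34},\\
b_{31}=b_{13}+c,\quad b_{41}=b_{14}-s,\quad b_{32}=b_{23}-s,\quad b_{42}=b_{24}-c .
\end{gathered}
\end{equation}
The relations \eqref{eq:sym} are equivalent to $\sum y_j\wedge x_j=\Phi$, where
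$$
\Phi=\re(E\,\omega^1\wedge\omega^2)=c(x_1\wedge x_3-x_2\wedge x_4)-s(x_1\wedge x_4+x_2\wedge x_3).
$$

In the next lemma, \eqref{eq:B} is the moving-frame form of the identity of \cite{HYZ2} recalled in \cite[Lemma 2.1]{HY}.

\begin{lemma}\label{lem:hopf}
Let $M$ be a Hopf hypersurface with an adapted frame. Put $k=\frac12U\alpha$ and $d\eta=\sum_{j<l}\eta_{jl}\,x_j\wedge x_l$. Then
\begin{equation}\label{eq:deta}
\begin{aligned}
\eta_{12}&=b_{11}+b_{22},&\eta_{13}&=b_{23}-b_{41}+s,&\eta_{14}&=b_{24}+b_{31}+c,\\
\eta_{34}&=b_{33}+b_{44},&\eta_{23}&=c-b_{13}-b_{42},&\eta_{24}&=b_{32}-b_{14}-s,
\end{aligned}
\end{equation}
and
\begin{gather}
d\alpha=2k\eta-2SC\,x_2,\label{eq:dalpha}\\
\alpha\,d\eta=2\big(y_1\wedge y_2+y_3\wedge y_4+S^2x_1\wedge x_2\big).\label{eq:B}
\end{gather}
In complex components, \eqref{eq:B} reads
\begin{align}
h_1(h_1-\alpha)&=|\sigma_1|^2-|\mu|^2+|\nu+\bar E|^2-S^2,\label{eq:B1}\\
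h_2(h_2-\alpha)&=|\sigma_2|^2-|\mu|^2+|\nu|^2,\label{eq:B2}\\
h_2-\alpha&=E\big[(h_1-h_2)\nu+\mu\sigma_2-\bar\mu\sigma_1\big],\label{eq:B3}\\
(h_1+h_2-\alpha)\mu&=\sigma_1\bar\nu+(\nu+\bar E)\bar\sigma_2 .\label{eq:B4}
\end{align}
\end{lemma}

\begin{proof}
The imaginary part of the equation for $d\omega^0$ in \eqref{eq:str} is
\begin{align*}
d\eta&=\im\big(\bar\beta^1\wedge\omega^1+\bar\beta^2\wedge\omega^2+E\,\omega^1\wedge\omega^2\big)\\
&=ih_1\,\omega^1\wedge\bar\omega^1+ih_2\,\omega^2\wedge\bar\omega^2+2\im\big(\mu\,\bar\omega^1\wedge\omega^2+E\,\omega^1\wedge\omega^2\big).
\end{align*}
So $d\eta$ has no terms containing $\eta$, and \eqref{eq:deta} holds. The equation for $d\psi^0_0$ is
$$
d(\alpha\eta)=2\big(y_1\wedge y_2+y_3\wedge y_4+S^2x_1\wedge x_2+SC\,\eta\wedge x_2\big).
$$
The terms containing $\eta$ give \eqref{eq:dalpha}, and the others give \eqref{eq:B}. The right side of \eqref{eq:B} equals $i(\beta^1\wedge\bar\beta^1+\beta^2\wedge\bar\beta^2+S^2\omega^1\wedge\bar\omega^1)$. Comparing the coefficients of $\omega^1\wedge\bar\omega^1$, $\omega^2\wedge\bar\omega^2$, $\bar\omega^1\wedge\bar\omega^2$ and $\bar\omega^1\wedge\omega^2$ gives \eqref{eq:B1}--\eqref{eq:B4}.
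\end{proof}

\section{The proof of Theorem \ref{thm:1}}

In this section $M$ is a Hopf hypersurface. We have to show that $\rho\equiv1$.

\subsection{The case $\rho=0$}

\begin{lemma}[cf. \cite{DDM}]\label{lem:iso}
The function $\rho$ does not vanish identically on any nonempty open subset of $M$.
\end{lemma}

\begin{proof}
Otherwise take an adapted frame with $\theta=0$ and $t=\pi/4$. Then $\beta^1=0$ by \eqref{eq:psi}, so $h_1=\sigma_1=\mu=\nu=0$. Equations \eqref{eq:B3} and \eqref{eq:B4} give $h_2=\alpha$ and $\sigma_2=0$. Hence
\begin{equation}\label{eq:iso}
\beta^2=\bar\omega^1+\alpha\omega^2 .
\end{equation}
By \eqref{eq:psi} and \eqref{eq:dalpha}, the forms $\psi^0_0,\psi^1_1,\psi^2_2,d\alpha$ are multiples of $\eta$, while $\psi^2_1=i\bar\beta^2$ and $\psi^1_2=i\beta^2$. Restricting \eqref{eq:str} to $\{U\}^\perp$, we get
$$
d\bar\omega^1=i\,\omega^1\wedge\bar\omega^2,\qquad d\omega^2=i\alpha\,\omega^1\wedge\bar\omega^2,\qquad d\beta^2=-i\,\omega^1\wedge\bar\omega^2 .
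$$
The exterior derivative of \eqref{eq:iso} now gives $-1=1+\alpha^2$, which is impossible.
\end{proof}

\subsection{The case $0<\rho<1$: evolution along $U$}

From here until the end of Subsection \ref{sect:crit}, we suppose that $0<\rho<1$ on some nonempty open set, and we work there in an adapted frame. Thus $0<|C|<1$ and $S>0$. A dot denotes the Lie derivative along $U$; in particular $\dot\alpha=2k$.

\begin{lemma}\label{lem:evol}
We have
\begin{gather}
dt=y_2,\qquad d\theta=\alpha\eta+\tfrac SC\,y_1,\qquad \dot t=0,\qquad\dot\theta=\alpha,\label{eq:dtheta}\\
\dot\eta=0,\qquad \dot\omega^1=i(\beta^1-\alpha\omega^1-\bar E\bar\omega^2),\qquad \dot\omega^2=i(\beta^2-\alpha\omega^2+\bar E\bar\omega^1).\label{eq:omdot}
\end{gather}
The coefficients in \eqref{eq:beta} satisfy
\begin{equation}\label{eq:ode}
\left\{
\begin{aligned}
\dot h_1&=-2\im(E\nu),& \dot h_2&=2\im(E\nu),\\
\dot\sigma_1&=-i(\alpha\sigma_1+2\bar E\mu+C^2),& \dot\sigma_2&=-i(\alpha\sigma_2-2\bar E\bar\mu+C),\\
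\dot\mu&=-i(E\sigma_1+\bar E\bar\sigma_2),& \dot\nu&=-i\alpha\nu+i(h_1-h_2+\alpha)\bar E .
\end{aligned}\right.
\end{equation}
Moreover,
\begin{equation}\label{eq:C}
\left\{
\begin{aligned}
k\eta_{12}&=2C^2b_{12},\qquad k\eta_{34}=2Cb_{34},\\
k\eta_{13}&=(1-C)\big[(2+C)b_{13}-Cc\big],\\
k\eta_{14}&=(1+C)\big[(2-C)b_{14}-Cs\big],\\
k\eta_{23}&=(1+C)(2-3C)b_{23}+C(1-C)s,\\
k\eta_{24}&=(1-C)(2+3C)b_{24}-C(1+C)c .
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta^1(U)=\beta^2(U)=0$, \eqref{eq:psi} gives $\varphi(U)=0$ and $\dot t=0$. Together with $\psi^0_0=i\alpha\eta$, this proves \eqref{eq:dtheta} and shows that $\psi^a_b(U)=i\alpha\delta^a_b$. Contracting \eqref{eq:str} with $U$ and using Cartan's formula, we obtain \eqref{eq:omdot} and
\begin{equation}\label{eq:betadot}
\dot\beta^1=iC^2(\omega^1-\bar\omega^1),\qquad \dot\beta^2=i(\omega^2-C\bar\omega^2).
\end{equation}

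Next differentiate \eqref{eq:beta} along $U$, using \eqref{eq:omdot}, and compare with \eqref{eq:betadot}. The four coefficients of $\dot\beta^1$, and those of $\omega^2$ and $\bar\omega^2$ in $\dot\beta^2$, give
\begin{align*}
\dot h_1+i\big[h_1(h_1-\alpha)-|\sigma_1|^2+|\mu|^2-\nu(\bar\nu+2E)\big]&=iC^2,\\
\dot\sigma_1+i\big[\alpha\sigma_1+2\bar E\mu\big]&=-iC^2,\\
\dot\mu+i\big[(h_1+h_2-\alpha)\mu-\sigma_1(\bar\nu-E)-\nu\bar\sigma_2\big]&=0,\\
\dot\nu+i\big[(h_1-h_2+\alpha)\nu-h_1\bar E+\mu\sigma_2-\bar\mu\sigma_1\big]&=0,\\
\dot h_2+i\big[h_2(h_2-\alpha)-|\sigma_2|^2+|\mu|^2-(\nu+\bar E)(\bar\nu-E)\big]&=i,\\
\dot\sigma_2+i\big[\alpha\sigma_2-2\bar E\bar\mu\big]&=-iC .
\end{align*}
Substituting \eqref{eq:B1}--\eqref{eq:B4} yields \eqref{eq:ode}.

Finally, \eqref{eq:omdot} and \eqref{eq:betadot} imply
\begin{gather*}
\dot y_1=-2C^2x_2,\qquad\dot y_2=0,\qquad \dot y_3=-(1+C)x_4,\qquad\dot y_4=(1-C)x_3,\\
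\dot x_1\wedge x_2+x_1\wedge\dot x_2=-y_1\wedge x_1-y_2\wedge x_2-\Phi .
\end{gather*}
The form $d\eta$ is invariant under the flow of $U$. Differentiating \eqref{eq:B} along $U$ and using $\sum y_j\wedge x_j=\Phi$, we therefore find
$$
k\,d\eta=(C^2-2)\,y_1\wedge x_1+(3C^2-2)\,y_2\wedge x_2-C\,y_3\wedge x_3+C\,y_4\wedge x_4+C^2\Phi .
$$
By \eqref{eq:sym}, the six components of this equation are \eqref{eq:C}.
\end{proof}

Choose a flow box $V\times(-\varepsilon,\varepsilon)$ in the domain of the frame, with $V\subset\mathbb R^4$ open and $U=\partial/\partial\tau$, where $\tau$ is the last coordinate. Put $\hat M=V\times\mathbb R$, and call the sets $\{v\}\times\mathbb R$ its \emph{lines}. The manifold $\hat M$ is auxiliary; we do not need to immerse it in $\NK$.

\begin{lemma}\label{lem:ext}
The functions $t,\theta,\alpha,h_1,h_2,\sigma_1,\sigma_2,\mu,\nu$ and the coframe $\eta,x_1,\dots,x_4$ extend to smooth functions and a smooth coframe on $\hat M$, real analytic in $\tau$ along each line. With $\beta^a$, $b_{jl}$ and $k$ defined by the same formulas as before, all identities in Lemmas \ref{lem:hopf} and \ref{lem:evol} hold on $\hat M$. On each line, $\alpha$ and all $b_{jl}$ are bounded.
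\end{lemma}

\begin{proof}
The real part of \eqref{eq:B3} is
\begin{equation}\label{eq:alpha}
\alpha=h_2-\re\big(E[(h_1-h_2)\nu+\mu\sigma_2-\bar\mu\sigma_1]\big).
\end{equation}
With this substitution, \eqref{eq:ode} together with $\dot t=0$, $\dot\theta=\alpha$ is an autonomous real analytic system for $(t,\theta,h_1,h_2,\sigma_1,\sigma_2,\mu,\nu)\in\mathbb R^4\times\mathbb C^4$. Fix $v\in V$, and take the maximal solution extending the given one on $\{v\}\times(-\varepsilon,\varepsilon)$. It is analytic in $\tau$, so it satisfies \eqref{eq:B1}--\eqref{eq:B4} on its whole interval of existence.

Put $\delta=h_1-h_2$ and $N=E\nu+\frac12$. From \eqref{eq:ode} and the imaginary part of \eqref{eq:B3} we get
\begin{gather*}
\dot\delta=-4\im N,\qquad \dot N=2i\alpha N+i\delta,\\
\tfrac{d}{d\tau}|\mu|^2=2\im\big(E(\bar\mu\sigma_1-\mu\sigma_2)\big)=2\delta\im N .
\end{gather*}
Consequently
$$
h_1+h_2,\qquad |N|^2+\tfrac14\delta^2,\qquad |\mu|^2+\tfrac14\delta^2
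$$
are constant, and $h_1,h_2,\mu,\nu$ are bounded. By \eqref{eq:B1}--\eqref{eq:B3}, there is then a constant $K$ with
$$
|\sigma_1|^2+|\sigma_2|^2\le K(1+|\alpha|),\qquad |\alpha|\le K(1+|\sigma_1|+|\sigma_2|).
$$
So $\sigma_1,\sigma_2,\alpha$ are bounded as well, and $\theta$ grows at most linearly. The solution therefore exists for all $\tau\in\mathbb R$. It depends smoothly on $(v,\tau)$.

Extend $\eta,\omega^1,\omega^2$ by \eqref{eq:omdot} and \eqref{eq:beta}. On each line this is a linear homogeneous system, with analytic coefficients, for the coordinate components of these forms. Hence $\eta,x_1,\dots,x_4$ remain a coframe and are analytic in $\tau$. The first derivatives of the extended functions in the $V$-directions are also analytic in $\tau$, because the variational equations are linear with analytic coefficients. The form $d\eta$ is independent of $\tau$. Thus both sides of every identity in question are analytic along each line. They agree for $|\tau|<\varepsilon$, hence for all $\tau$.
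\end{proof}

\begin{lemma}\label{lem:nonconst}
The function $\alpha$ does not vanish identically on any line, and $dt$ does not vanish identically on $\hat M$.
\end{lemma}

\begin{proof}
If $\alpha=0$ along a line, then $E$ is constant there, and \eqref{eq:ode} gives
$$
\tfrac d{d\tau}(E\sigma_1-\bar E\bar\sigma_2)=-i(C^2E+C\bar E).
$$
The right side is a constant, and it is nonzero because $0<|C|<1$. This contradicts the boundedness of $\sigma_1$ and $\sigma_2$.

If $dt=0$ on $\hat M$, then $y_2=0$, so $b_{23}=b_{24}=0$. The last two equations of \eqref{eq:C} become $k\eta_{23}=C(1-C)s$ and $k\eta_{24}=-C(1+C)c$. On a line, $C$ is constant, $\eta_{23}$ and $\eta_{24}$ are bounded, and $c^2+s^2=1$. Hence $|\dot\alpha|=2|k|$ has a positive lower bound there, which contradicts the boundedness of $\alpha$.
\end{proof}

\subsection{The case $0<\rho<1$: critical points of $\alpha$}\label{sect:crit}

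The function $t$ depends only on $v\in V$. By Lemma \ref{lem:nonconst}, we may shrink $V$ to a nonempty open set and assume that
\begin{equation}\label{eq:generic}
C^2\ne\tfrac25\quad\text{and}\quad C^2\neq\tfrac49\qquad\text{everywhere on }\hat M .
\end{equation}

\begin{lemma}\label{lem:key}
There is a smooth function $W$ on $\hat M$, bounded on each line, such that
\begin{equation}\label{eq:key}
\alpha\sin3\theta\cos3\theta=kW .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the ring of functions on $\hat M$ that are polynomials in $c$, $s$ and the $b_{jl}$, with coefficients that are rational functions of $C$ having no poles on $\hat M$. Its elements are smooth and bounded on each line. It contains $\alpha$ and $k$, by \eqref{eq:dict}, \eqref{eq:alpha} and \eqref{eq:ode}. In this proof, $\equiv$ denotes congruence modulo $k\mathcal R$. We must show that $\alpha sc\equiv0$.

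Put $\Delta_\pm=(1\mp C)(2\pm3C)$ and $L=4C^2-2$. By \eqref{eq:generic}, $\Delta_\pm\neq0$. Equations \eqref{eq:C} and \eqref{eq:sym} give $b_{12}=b_{21}\equiv0$, $b_{34}=b_{43}\equiv0$, and
\begin{equation}\label{eq:bmod}
\begin{aligned}
b_{13}&\equiv\frac{Cc}{2+C},& b_{31}&\equiv\frac{2(1+C)c}{2+C},&
b_{24}&\equiv\frac{C(1+C)c}{\Delta_+},& b_{42}&\equiv\frac{Lc}{\Delta_+},\\
b_{14}&\equiv\frac{Cs}{2-C},& b_{41}&\equiv-\frac{2(1-C)s}{2-C},&
b_{23}&\equiv-\frac{C(1-C)s}{\Delta_-},& b_{32}&\equiv\frac{Ls}{\Delta_-}.
\end{aligned}
\end{equation}
Let $a_j=2b_{jj}-\alpha$. In view of \eqref{eq:deta}, the coefficients of $x_1\wedge x_3$, $x_1\wedge x_4$, $x_2\wedge x_3$ and $x_2\wedge x_4$ in \eqref{eq:B} give
\begin{align*}
a_1b_{23}-a_3b_{41}&\equiv\alpha s,& a_1b_{24}+a_4b_{31}&\equiv\alpha c,\\
a_2b_{13}+a_3b_{42}&\equiv-\alpha c,& a_2b_{14}-a_4b_{32}&\equiv\alpha s .
\end{align*}
Inserting \eqref{eq:bmod}, we see that $scR_j\equiv0$ for $1\le j\le4$, where
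\begin{align*}
R_1&=-\tfrac{C(1-C)}{\Delta_-}a_1+\tfrac{2(1-C)}{2-C}a_3-\alpha,&
R_2&=\tfrac{C(1+C)}{\Delta_+}a_1+\tfrac{2(1+C)}{2+C}a_4-\alpha,\\
R_3&=\tfrac{C}{2+C}a_2+\tfrac{L}{\Delta_+}a_3+\alpha,&
R_4&=\tfrac{C}{2-C}a_2-\tfrac{L}{\Delta_-}a_4-\alpha .
\end{align*}
Eliminating $a_1$ from the first pair and $a_2$ from the second leaves the same combination $Q=(2+C)a_3/\Delta_++(2-C)a_4/\Delta_-$ in both:
\begin{align*}
\frac{R_1}{(1-C)\Delta_+}+\frac{R_2}{(1+C)\Delta_-}&=\frac{2Q}{4-C^2}+\frac{2L\alpha}{(1-C^2)^2(4-9C^2)},\\
(2+C)R_3-(2-C)R_4&=LQ+4\alpha .
\end{align*}
Eliminating $Q$, we obtain
$$
0\equiv\alpha sc\,\big[4(1-C^2)^2(4-9C^2)-L^2(4-C^2)\big]=4C^4(2-5C^2)\,\alpha sc .
$$
By \eqref{eq:generic}, the factor $4C^4(2-5C^2)$ is invertible in $\mathcal R$.
\end{proof}

\begin{lemma}\label{lem:exists}
Every line of $\hat M$ contains a point where $k=0$ and $\alpha\ne0$.
\end{lemma}

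\begin{proof}
Suppose that some line contains no such point. By Lemma \ref{lem:nonconst}, we can choose $\tau_0$ on it with $\alpha(\tau_0)\ne0$. Then $\dot\alpha(\tau_0)\neq0$. Let $I$ be the half-line starting at $\tau_0$ in the direction in which $|\alpha|$ increases. The function $k$ has no zero on $I$, since at a first zero we would have $|\alpha|>|\alpha(\tau_0)|$. So $\alpha$ is monotone on $I$, and $|\alpha|\ge|\alpha(\tau_0)|$ there.

As $\alpha$ and $W$ are bounded, it follows that $\int_I|kW|\,d\tau<\infty$. On the other hand, $\dot\theta=\alpha$, so $\theta$ maps $I$ monotonically onto a half-line, and
$$
\int_I|\alpha\sin3\theta\cos3\theta|\,d\tau=\tfrac12\int_{\theta(I)}|\sin6\theta|\,d\theta=\infty .
$$
This contradicts \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:none}
There is no point of $\hat M$ where $k=0$ and $\alpha\ne0$.
\end{lemma}

\begin{proof}
Suppose that $z$ is such a point. By \eqref{eq:key}, $E(z)\in\{\pm1,\pm i\}$. The change of frame \eqref{eq:turn} on the flow box preserves $\alpha$ and replaces $(E,C)$ by $(-iE,-C)$. By analyticity in $\tau$, it has the same effect on the extensions to $\hat M$. It also preserves \eqref{eq:generic}. After at most three such changes we have $E(z)=1$, that is, $c=1$ and $s=0$ at $z$. The sign of $C$ is arbitrary.

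All the following equalities are evaluated at $z$. From \eqref{eq:C},
\begin{equation}\label{eq:atz}
b_{12}=b_{34}=0,\qquad b_{13}=\frac C{2+C},\qquad (2+3C)b_{24}=\frac{C(1+C)}{1-C},
\end{equation}
and \eqref{eq:deta} gives $\eta_{14}=b_{13}+b_{24}+2$.

The differential of \eqref{eq:key} at $z$ is $3\alpha\,d\theta=W\,dk$. Evaluating on $U$ gives $3\alpha^2=W\dot k$. Hence $W\neq0$ and
\begin{equation}\label{eq:prop}
\alpha\,dk=\dot k\,d\theta .
\end{equation}
Differentiating \eqref{eq:dalpha} along $U$ and using \eqref{eq:omdot}, we have
$$
dk=\dot k\,\eta-SC\,\dot x_2=\dot k\,\eta-SC(y_1-\alpha x_1-x_3).
$$
Together with \eqref{eq:dtheta}, this turns \eqref{eq:prop} into
$$
(\dot k+C^2\alpha)\,y_1=C^2\alpha\,(\alpha x_1+x_3).
$$
Comparing the coefficients of $x_3$ and $x_1$, and using \eqref{eq:atz}, we get
\begin{equation}\label{eq:kdot}
\dot k=2C\alpha,\qquad b_{11}=\alpha b_{13}.
\end{equation}

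We now compute $\dot k$ in a second way. Since $b_{14}=\im(\nu-\mu)$, equations \eqref{eq:ode}, \eqref{eq:dict} and \eqref{eq:kdot} give
$$
\dot b_{14}=b_{11}-b_{44}+\alpha-\tfrac\alpha2(b_{13}-b_{24})=\tfrac\alpha2\eta_{14}-b_{44}.
$$
The coefficient of $x_1\wedge x_4$ in \eqref{eq:B} gives $\frac\alpha2\eta_{14}=\alpha b_{13}b_{24}+(1+b_{13})b_{44}$. Eliminating $b_{44}$, we find
$$
\dot b_{14}=\frac{\alpha\, b_{13}\,(\eta_{14}+2b_{24})}{2(1+b_{13})}=\frac{C\alpha\,(\eta_{14}+2b_{24})}{4(1+C)} .
$$
The derivative along $U$ of the equation for $k\eta_{14}$ in \eqref{eq:C} is
$$
\dot k\,\eta_{14}=(1+C)\big[(2-C)\dot b_{14}-3C\alpha\big].
$$
Substituting the values of $\dot k$ and $\dot b_{14}$ and dividing by $C\alpha/4$, we obtain
$$
8\eta_{14}=(2-C)(\eta_{14}+2b_{24})-12(1+C),
$$
that is, $(6+C)(b_{13}+2)+(2+3C)b_{24}+12(1+C)=0$. By \eqref{eq:atz}, this says that
$$
\frac{(6+C)(4+3C)}{2+C}+\frac{(1+C)(12-11C)}{1-C}=0 .
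$$
Both summands are positive for $-1<C<1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Lemmas \ref{lem:exists} and \ref{lem:none} contradict each other, so the open set $\{0<\rho<1\}$ is empty. The set $\{\rho=0\}=\{\rho<1\}$ is then open, and it is empty by Lemma \ref{lem:iso}. Hence $\rho=1$ everywhere, which means that $P\{U\}^\perp=\{U\}^\perp$. \qed

\section{Examples of Hopf hypersurfaces in $\NK$}

Define $\pi_1,\pi_2,\pi_3:\NK\to\Sp$ by
$$
\pi_1(p,q)=q,\qquad \pi_2(p,q)=p,\qquad \pi_3(p,q)=q\bar p .
$$
The metric in \eqref{eq:JPg} equals $\frac43|v-\frac12w|^2+|w|^2$. So $\pi_1$ is a Riemannian submersion from $(\NK,g)$ onto the unit sphere, and the same holds for $\pi_2=\pi_1\circ\mathcal F_1$ and $\pi_3=\pi_1\circ\mathcal F_2$. Their vertical spaces are given by $w=0$, $v=0$ and $v=w$, respectively. Therefore
\begin{equation}\label{eq:vert}
\omega(\ker d\pi_j)=\bar\epsilon^{\,j}\,\mathbb R^3,\qquad \omega\big((\ker d\pi_j)^\perp\big)=i\bar\epsilon^{\,j}\,\mathbb R^3 .
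\end{equation}

\begin{examples}
Let $\Sigma\subset\Sp$ be a surface. Since $\mathcal F_1$ and $\mathcal F_2$ are involutions, the hypersurfaces of Theorem \ref{thm:2} are $M_j^\Sigma=\pi_j^{-1}(\Sigma)$, $j=1,2,3$. Round spheres and products of circles give the six families in \cite[Section 4]{HY}.
\end{examples}

\begin{proposition}[cf. \cite{D,YZH}]\label{prop:ex}
Each $M_j^\Sigma$ is a Hopf hypersurface with $AU=0$. With respect to $g$, its other principal curvatures are given by \eqref{eq:pc}.
\end{proposition}

\begin{proof}
The normal $\xi$ is horizontal for $\pi_j$. By \eqref{eq:vert}, there is an adapted frame with $t=0$ and $e^{i\theta}=i\bar\epsilon^{\,j}$, so that $E=-i$. By \eqref{eq:psi}, $\psi^0_0=0$ and the forms $\beta^1,\beta^2$ are real. Let $U,X_1,\dots,X_4$ be the frame dual to $\eta,x_1,\dots,x_4$. Then \eqref{eq:A} and the symmetry of $A$ give
$$
AU=0,\qquad AX_2=\tfrac12X_3,\qquad AX_4=-\tfrac12X_1 .
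$$
The vectors $X_1,X_3$ span the horizontal lift of $T\Sigma$. As $\pi_j$ is a Riemannian submersion, the block of $A$ on this plane is the shape operator of $\Sigma$. Passing from $g_0$ to $g$ divides $A$ by $\sqrt3$. Thus, in the basis $X_1,X_3,-X_4,X_2$ of $\{U\}^\perp$, the shape operator for $g$ has the matrix
$$
\begin{pmatrix}A_\Sigma&\frac1{2\sqrt3}I_2\\[1mm] \frac1{2\sqrt3}I_2&0\end{pmatrix},
$$
where $A_\Sigma$ is the shape operator of $\Sigma$ in the unit sphere. Its eigenvalues are the roots of $\lambda^2-\kappa_l\lambda-\frac1{12}=0$, $l=1,2$.
\end{proof}

\section{The proofs of Theorem \ref{thm:2} and Corollary \ref{cor:1}}

\subsection{Proof of Theorem \ref{thm:2}}

Let $M$ be a connected Hopf hypersurface. By Theorem \ref{thm:1}, $\rho\equiv1$, so near each point there is an adapted frame with $t=0$. Then $y_2=y_4=0$ by \eqref{eq:psi}. In particular $b_{24}=b_{42}=0$, and \eqref{eq:sym} gives $\cos3\theta=0$. This means that $e^{i\theta}=\pm i\bar\epsilon^{\,j}$ for some $j\in\{1,2,3\}$. Since $\omega(\xi)=-e^{i\theta}e_1$, \eqref{eq:vert} shows that $\xi$ is horizontal for $\pi_j$. Any two of the three horizontal spaces meet only in $0$, so $j$ is the same at all points of $M$.

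We now have $\ker d\pi_j\subset TM$, and so $\pi_j|_M$ has constant rank $2$. By the rank theorem, each point of $M$ has a neighbourhood that is mapped onto a surface $\Sigma\subset\Sp$. For dimension reasons, this neighbourhood is an open part of $\pi_j^{-1}(\Sigma)=M_j^\Sigma$. The converse and the formula \eqref{eq:pc} are Proposition \ref{prop:ex}.

Finally, let $M$ be compact and embedded. After applying $\mathcal F_1$ or $\mathcal F_2$, we may assume $j=1$. The intersection of $M$ with a fibre $\Sp\times\{q\}$ is open and closed in that fibre. Hence $M=\Sp\times\Sigma$ with $\Sigma=\pi_1(M)$. The set $\{1\}\times\Sigma$ is the transverse intersection of $M$ with $\{1\}\times\Sp$, so $\Sigma$ is a compact embedded surface. \qed

\subsection{Proof of Corollary \ref{cor:1}}

The functions $\lambda_\pm(\kappa)=\frac12\big(\kappa\pm\sqrt{\kappa^2+1/3}\,\big)$ are strictly increasing and satisfy $\lambda_-<0<\lambda_+$. By Theorem \ref{thm:2}, $M$ therefore has three distinct principal curvatures over the umbilical points of $\Sigma$, and five elsewhere. This proves (1). It also shows that $M$ has constant principal curvatures exactly when $\Sigma$ does.

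It is classical that a connected totally umbilical surface of $\Sp$ is an open part of a round sphere, and that one with two distinct constant principal curvatures is an open part of a product of circles. This gives (3). It gives (2) as well, because the isometries $\mathcal F_{abc}$ induce all of $SO(4)$ on the base of each $\pi_j$. \qed

\begin{thebibliography}{99}

\bibitem{BBW} J. Berndt, J. Bolton and L. M. Woodward, \emph{Almost complex curves and Hopf hypersurfaces in the nearly K\"ahler $6$-sphere}, Geom. Dedicata \textbf{56} (1995), 237--247.

\bibitem{BDDV} J. Bolton, F. Dillen, B. Dioos and L. Vrancken, \emph{Almost complex surfaces in the nearly K\"ahler $S^3\times S^3$}, Tohoku Math. J. \textbf{67} (2015), 1--17.

\bibitem{But} J.-B. Butruille, \emph{Classification des vari\'et\'es approximativement k\"ahleriennes homog\`enes}, Ann. Global Anal. Geom. \textbf{27} (2005), 201--225.

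\bibitem{D} M. Djori\'c, \emph{Hypersurfaces of the homogeneous nearly K\"ahler $S^3\times S^3$ whose normal vector field is $P$-principal}, Mediterr. J. Math. \textbf{18} (2021), Article 251.

\bibitem{DDM} M. Djori\'c, M. Djori\'c and M. Moruz, \emph{Real hypersurfaces of the homogeneous nearly K\"ahler $S^3\times S^3$ with $P$-isotropic normal}, J. Geom. Phys. \textbf{160} (2021), 103945.

\bibitem{HY} Z. Hu and Z. Yao, \emph{On Hopf hypersurfaces of the homogeneous nearly K\"ahler $S^3\times S^3$}, Ann. Mat. Pura Appl. \textbf{199} (2020), 1147--1170; arXiv:1904.09638.

\bibitem{HYZ2} Z. Hu, Z. Yao and X. Zhang, \emph{Hypersurfaces of the homogeneous nearly K\"ahler $S^6$ and $S^3\times S^3$ with anticommutative structure tensors}, Bull. Belg. Math. Soc. Simon Stevin \textbf{26} (2019), 535--549.

\bibitem{HYZ} Z. Hu, Z. Yao and Y. Zhang, \emph{On some hypersurfaces of the homogeneous nearly K\"ahler $S^3\times S^3$}, Math. Nachr. \textbf{291} (2018), 343--373.

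\bibitem{L} M. Liefsoens, \emph{Hypersurfaces of any homogeneous $\mathbb CP^3$}, arXiv:2503.08871.

\bibitem{MV} M. Moruz and L. Vrancken, \emph{Properties of the nearly K\"ahler $S^3\times S^3$}, Publ. Inst. Math. (Beograd) \textbf{103(117)} (2018), 147--158.

\bibitem{YH} Z. Yao and Z. Hu, \emph{On Hopf hypersurfaces of the homogeneous nearly K\"ahler $S^3\times S^3$, II}, Manuscripta Math. \textbf{168} (2022).

\bibitem{YZH} Z. Yao, X. Zhang and Z. Hu, \emph{Hypersurfaces of the homogeneous nearly K\"ahler $S^3\times S^3$ with $P$-invariant holomorphic distributions}, J. Geom. Anal. \textbf{32} (2022).

\end{thebibliography}

\end{document}
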